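\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Theorem}
\theoremstyle{remark}
\newtheorem{example}[theorem]{\bf Example}

\def\KK{{\mathbb K}}

\begin{document}
\title[The radical of a semiartinian profinite algebra]{A short proof of the nilpotence of the radical of a semiartinian profinite algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Iovanov's theorem that a left semiartinian profinite algebra has a nilpotent Jacobson radical of finite codimension, and is therefore right semiartinian. Nilpotence is deduced in one paragraph from a fact of linear algebra: for any descending sequence of nonzero subspaces of a vector space, there is a linear functional which vanishes on none of them.
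\end{abstract}

\thanks{2020 \textit{Mathematics Subject Classification}. 16T15, 16N20, 16L30}
\keywords{profinite algebra, coalgebra, semiartinian ring, T-nilpotence, coradical filtration}
\maketitle

\section*{Introduction}

A module is called semiartinian if each of its nonzero quotients contains a simple submodule or, equivalently, if it is exhausted by its transfinite Loewy series. A ring is left semiartinian if it is semiartinian as a left module over itself. The Jacobson radical $J$ of such a ring is right T-nilpotent: for every sequence $x_1,x_2,\dots$ in $J$, some product $x_n\cdots x_1$ is zero. In contrast with the artinian case, however, $J$ may fail to be nilpotent.

A profinite algebra is an inverse limit of finite dimensional algebras over a field. In their work on the Dickson splitting problem, Iovanov, N\u ast\u asescu and Torrecillas \cite{INT} asked whether a left semiartinian profinite algebra must have finite Loewy length, and whether it must be right semiartinian. They settled the case in which $J$ is finitely generated as a left ideal. Iovanov \cite{Io} then answered both questions in general with the following result, which we reprove here.

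\begin{maintheorem}[Theorem \ref{t.main}]
Let $A$ be a left semiartinian profinite algebra over an arbitrary field. Then its Jacobson radical $J$ is nilpotent, $A/J$ is finite dimensional and semisimple, and $A$ is right semiartinian.
\end{maintheorem}

The argument of \cite{Io}, which is the only earlier proof we know, writes $A$ as the dual of a coalgebra $C$ and works with the coradical filtration. Its main lemma says that a sequence in $C$ whose Loewy lengths are unbounded keeps this property after multiplication by a suitable element of $J$. To prove it, one extracts a subsequence whose lengths more than double at each step, expands the coproducts in bases adapted to the filtration, uses wedge products to find in each coproduct a term whose two factors both have large Loewy length, and checks that these terms cannot cancel. The lemma is then used to compute the semiartinian part of an infinite product of comodules.

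The proof below needs none of these constructions. We fix $a\in A$ and regard $J^nxa=0$ as a condition on an unknown $x\in J$. Since $x$ is a linear functional, the condition says that $x$ vanishes on a certain subspace $V_n$, and these subspaces decrease because the powers of $J$ do. If they are all nonzero, a single functional is nonzero on every one of them (Lemma \ref{l.chain}). No lengths have to be estimated, and the semiartinian hypothesis is applied directly to a quotient of $A$.

Several ingredients come from the earlier papers. The plan of showing that a Loewy series cannot continue beyond its finite terms is that of \cite[Lemma 3.5]{INT} and \cite{Io}, and our Proposition \ref{p.key} takes the place of the main lemma of \cite{Io}. That lemma also ends by choosing a functional equal to $1$ on an independent sequence; the simplification lies in the chain $(V_n)$, which supplies the functional at once. The argument for the finite dimensionality of $A/J$ is that of \cite[Proposition 1.1]{INT}, and is included in full. Lemma \ref{l.chain} can be viewed as a linear substitute for the Baire category theorem, whose use in nilpotence questions is familiar from Grabiner's theorem on nil Banach algebras \cite{Gr}. We assume no result of these papers, only the two textbook facts about the coradical stated below.

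\section{The Radical of a Semiartinian Profinite Algebra}

Algebras are associative and unital, over a field $\KK$. A profinite algebra $A=\varprojlim A_i$ is the dual $C^*$ of the coalgebra $C=\varinjlim A_i^*$. In Sweedler's notation, its product is $(ab)(c)=\sum a(c_1)b(c_2)$. Let $J$ be the Jacobson radical of $A$, and let $C_0$ be the coradical of $C$, that is, the sum of its simple subcoalgebras. The following facts hold for every coalgebra (see \cite[Chapters 2 and 3]{DNR} or \cite[Chapter 5]{M}).
\begin{itemize}
\item[(a)] $J$ consists of the functionals vanishing on $C_0$. Thus $J=(C/C_0)^*$ and $A/J\cong C_0^*$.
\item[(b)] $C_0$ is the direct sum of the simple subcoalgebras of $C$, and these are finite dimensional. Thus $C_0^*$ is a direct product of finite dimensional simple algebras.
\end{itemize}
For $a,b\in A$ and $c\in C$, write $a\cdot c\cdot b=\sum b(c_1)\,c_2\,a(c_3)\in C$. By the definition of the product,
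\begin{equation}\label{e.adj}
(bxa)(c)=x(a\cdot c\cdot b)\qquad\text{for all }x\in A.
\end{equation}

\begin{lemma}\label{l.chain}
Let $V_1\supseteq V_2\supseteq\cdots$ be nonzero subspaces of a vector space $V$. Then there is $x\in V^*$ such that $x(V_n)\neq0$ for all $n$.
\end{lemma}

\begin{proof}
If the chain stabilizes, take any functional which is nonzero on its smallest term. Otherwise, delete repetitions and choose $v_n\in V_n\setminus V_{n+1}$ for each $n$. These vectors are linearly independent, since a nontrivial relation would put its vector $v_n$ of least index in $V_{n+1}$. Take $x$ with $x(v_n)=1$ for all $n$.
\end{proof}

Consider the left ideal
$$T=\{a\in A\mid J^na=0\text{ for some }n\geq1\}.$$
The radical $J$ is nilpotent exactly when $T=A$.

\begin{proposition}\label{p.key}
If $a\in A\setminus T$, then $xa\notin T$ for some $x\in J$.
\end{proposition}

\begin{proof}
Let $V_n\subseteq C/C_0$ be the span of the classes of the elements $a\cdot c\cdot b$, where $c\in C$ and $b\in J^n$. Then $V_1\supseteq V_2\supseteq\cdots$, and for $x\in J=(C/C_0)^*$, identity \eqref{e.adj} gives
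$$J^nxa=0\iff x(V_n)=0.$$
Since $J^{n+1}a\neq0$, it follows that $V_n\neq0$ for every $n$. By Lemma \ref{l.chain}, some $x\in J$ vanishes on no $V_n$. This means that $J^nxa\neq0$ for all $n$.
\end{proof}

\begin{theorem}\label{t.main}
Let $A=C^*$ be left semiartinian. Then $J$ is nilpotent, $A/J$ is finite dimensional and semisimple, $A$ is right semiartinian, and the coradical filtration of $C$ is finite.
\end{theorem}

\begin{proof}
Suppose that $T\neq A$. Then $A/T$ has a simple submodule; let $a+T$ be a nonzero element of it. As $J$ annihilates simple modules, we have $a\notin T$ and $Ja\subseteq T$, contrary to Proposition \ref{p.key}. Hence $J^n=0$ for some $n\geq1$.

By (a) and (b), $R=A/J$ is a product $\prod_{i\in I}R_i$ of finite dimensional simple algebras. Suppose that $I$ is infinite. Then $R/\bigoplus_iR_i$ is a nonzero quotient of ${}_AA$, so it has a simple submodule $R\bar r$, where $r\in R$ has infinite support. Split this support into two infinite sets, and let $e\in R$ be the characteristic function of one of them. Since $e$ is a central idempotent, $R\bar r=Re\bar r\oplus R(1-e)\bar r$. Both summands are nonzero, a contradiction. So $I$ is finite, and $A/J$ is finite dimensional and semisimple.

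Every left $A$-module $M$ now has a filtration $M\supseteq JM\supseteq\dots\supseteq J^nM=0$ with semisimple factors, and similarly on the right. Thus all left and right $A$-modules are semiartinian, of Loewy length at most $n$. This applies in particular to $A_A$, and to ${}_AC$, whose Loewy series is the coradical filtration.
\end{proof}

The formulation in terms of T-nilpotence, stated in \cite{Io} for semilocal algebras, follows just as directly and without that hypothesis.

\begin{corollary}\label{c.T}
If the Jacobson radical of a profinite algebra is left or right T-nilpotent, then it is nilpotent.
\end{corollary}

\begin{proof}
If $J$ is not nilpotent, then $1\notin T$. Repeated use of Proposition \ref{p.key} gives $x_1,x_2,\dots\in J$ with $x_n\cdots x_1\notin T$ for all $n$, so $J$ is not right T-nilpotent. For the other side, pass to the opposite algebra, which is also profinite.
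\end{proof}

\begin{corollary}\label{c.equiv}
For a profinite algebra $A$, the following are equivalent:
\begin{itemize}
\item[(i)] $A$ is left semiartinian.
\item[(ii)] $A$ is right semiartinian.
\item[(iii)] $A/J$ is finite dimensional and $J$ is nilpotent.
\item[(iv)] $A$ is semilocal and $J$ is left or right T-nilpotent.
\end{itemize}
\end{corollary}

\begin{proof}
Theorem \ref{t.main}, applied to $A$ or to its opposite, shows that each of (i) and (ii) implies (iii). Clearly (iii) implies (iv). If (iv) holds, then $A/J$ is semisimple and $J$ is nilpotent by Corollary \ref{c.T}, so (i) and (ii) follow as in the last paragraph of the proof of Theorem \ref{t.main}.
\end{proof}

We close with two standard examples which show the limits of these statements.

\begin{example}
It is not enough for the algebra to embed in a profinite one. Let $B$ be obtained by adjoining an identity to the algebra $N=\bigoplus_{n\geq2}t\KK[t]/(t^n)$. It is a local subalgebra of $\prod_{n\geq 2}\KK[t]/(t^n)$ with radical $N$. It is semiartinian, since $N$ is a sum of finite dimensional ideals and $B/N=\KK$, but $N$ is not nilpotent. Here $T=N$, and the conclusion of Proposition \ref{p.key} fails for $a=1$.
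\end{example}

\begin{example}
In Corollary \ref{c.T}, ``T-nilpotent'' cannot be weakened to ``nil''. Let $\KK$ have characteristic $p>0$, and let
$$A=\varprojlim_n\ \KK[t_1,\dots,t_n]/(t_1^p,\dots,t_n^p),$$
where each transition map sends the last variable to $0$. The radical consists of the elements with zero constant term, and each of these satisfies $x^p=0$. Nevertheless, $t_1\cdots t_n\neq0$ for every $n$.
\end{example}

\begin{thebibliography}{DNR}

\bibitem[DNR]{DNR}
S. D\u asc\u alescu, C. N\u ast\u asescu, \c S. Raianu, \emph{Hopf Algebras: An Introduction}, Marcel Dekker, New York, 2001.

\bibitem[Gr]{Gr}
S. Grabiner, \emph{The nilpotency of Banach nil algebras}, Proc. Amer. Math. Soc. 21 (1969), 510.

\bibitem[Io]{Io}
M. C. Iovanov, \emph{Semiartinian profinite algebras have nilpotent Jacobson radical}, arXiv:1512.09338.

\bibitem[INT]{INT}
M. C. Iovanov, C. N\u ast\u asescu, B. Torrecillas, \emph{The Dickson subcategory splitting conjecture for pseudocompact algebras}, J. Algebra 320 (2008), 2144--2155; arXiv:1109.4210.

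\bibitem[M]{M}
S. Montgomery, \emph{Hopf Algebras and Their Actions on Rings}, CBMS Regional Conference Series in Mathematics 82, Amer. Math. Soc., Providence, RI, 1993.

\end{thebibliography}

\end{document}
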